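\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Born's conjecture\\ on the charges of an ionic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of B\'etermin and
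  Kn\"upfer that the rock-salt arrangement has least energy among periodic
  charge distributions on an orthorhombic lattice, and of their general
  criterion in terms of theta functions. All completely monotone potentials,
  summable or not, are treated together and without Ewald splitting. The theta
  function is minimized by applying the inequality of arithmetic and geometric
  means to one identity for Gaussian sums. This replaces both Jacobi's triple
  product and Baernstein's theorem on the triangular lattice, and it works
  unchanged for every root lattice $A_d$, including the face-centered cubic
  lattice. We also determine all minimizers, which corrects a uniqueness
  statement of the original paper.
\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Introduction}

In a crystal of table salt, sodium and chlorine ions occupy the sites of a cubic
lattice, and the six nearest neighbors of each ion carry the opposite charge.
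This is plausible on electrostatic grounds, since unlike charges attract. But
the second neighbors then repel each other, and the Coulomb force has a long
range, so optimality cannot be read off from the first few shells. In 1921, Born
\cite{Born} asked which placement of charges on a cubic lattice has the least
electrostatic energy, and he conjectured that it is the alternating one. He
settled the question in dimension one and showed local minimality in dimension
three.

\medskip

B\'etermin and Kn\"upfer \cite{BK} proved the conjecture for periodic charges,
in all dimensions and for all completely monotone potentials. Their main theorem
reduces the charge problem on a Bravais lattice $X$ to the minimization over $z$
of the translated theta function
\[
  \theta_{X^*+z}(\alpha)=\sum_{p\in X^*}e^{-\pi\alpha|p+z|^2}
\]
of the dual lattice. They carry out this reduction first for summable potentials
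and then again, after an Ewald splitting into a short-range and a long-range
part, for nonsummable ones. For orthorhombic lattices they minimize the theta
function with Jacobi's triple product, following \cite{Mont,BP}. For the
triangular lattice they invoke a theorem of Baernstein \cite{Baer}, whose proof
rests on the maximum principle for the heat equation.

\medskip

In this paper we prove these results without the splitting, the product formula
or the maximum principle. The reduction becomes a single application of
dominated convergence (Theorem~\ref{thm-general}), and the two minimization
problems are solved by one argument (Theorem~\ref{thm-theta}). In the case
needed for Born's conjecture, this argument is as follows. The periodic Gaussians
$g(s)=\sum_{m\in\Z} e^{-\pi\alpha(s+m)^2}$ and
$\psi(s)=\sum_{m\in\Z} e^{-2\pi\alpha(s+m/2)^2}$ satisfy
\[
  \psi(u)\,\psi(s)=g(s+u)\,g(s-u)+g(s+u+\tfrac12)\,g(s-u+\tfrac12).
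\]
Bound the right-hand side below by twice the geometric mean of its two terms,
take logarithms, and average over $s\in[0,1]$. The resulting lower bound for
$\psi(u)$ does not depend on $u$. It is attained at $u=\frac14$, where the two
terms coincide, so $\psi$ is smallest halfway between its peaks. With three
factors in place of two, the same lines prove Baernstein's theorem. With $d+1$
factors, they solve the charge problem on the root lattice $A_d$.

\medskip

Let us describe the related work and what we take from it. The expansion of the
charges in plane waves is due to Born \cite{Born}; see also \cite{LT}. The
passage from plane waves to theta functions is the idea of \cite{BK}, and we
keep it. The identity that we use is known: it is a case of Chan and Liu's
extension of Ramanujan's circular summation formula \cite[Theorem~4]{CL}. What
we believe to be new is its use, through the inequality of the means, to locate
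the minimum of a theta function. Other proofs of the one-dimensional and
triangular cases were given in \cite{ACMM} and \cite{BM}. They use the maximum
principle, and they also yield monotonicity properties which we neither need nor
recover. The critical points for all planar lattices were recently classified in
\cite{CLZ}. In higher dimensions, Bachoc, Moustrou, Vallentin and Zimmermann
\cite{BMVZ} located the minima for many lattices when $\alpha$ is large. They
left open the lattices $A_d^*$ with $d\ge3$, which Theorem~\ref{thm-theta}
settles for all $\alpha$. Alternating order has also been established for
Coulomb lattice gases by reflection positivity \cite{FILS}, a property that
Gaussian potentials lack, and for the graph distance on finite toric grids
\cite{BDL}.

\medskip

\textbf{Structure of the paper:} The rest of this section sets up the model and
collects three facts about Gaussian sums. The results are stated in
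Section~\ref{sec-main} and proved in Section~\ref{sec-proofs}.

\medskip

\textbf{Notation:} Throughout, $X=\bigoplus_{i=1}^d\Z u_i$ is a Bravais lattice
in $\R^d$, $d\ge1$, whose unit cell has volume $V$. Its dual is
$X^*=\{p: p\cdot x\in\Z\text{ for all }x\in X\}$. The standard basis vectors are
denoted by $e_i$. Statements in \cite{BK} are numbered as in the arXiv version.

\subsection{The model}

The model is that of \cite{BK}.

\begin{definition}[Interaction potentials]
  The class $\FF$ consists of the functions
  \[
    f(x)=\int_{[0,\infty)}e^{-t|x|^2}\,d\mu_f(t),\qquad x\neq0,
  \]
  where $\mu_f$ is a nonnegative Borel measure for which these integrals are
  finite. We call $f$ summable if $\sum_{x\in X\setminus\{0\}}f(x)<\infty$.
\end{definition}

These are the completely monotone functions of $|x|^2$. They include $|x|^{-s}$
for every $s>0$.

\begin{definition}[Admissible charges and their energy]
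  Let $\phi:X\to\R$ be invariant under translations by $NX$ for some $N\in\N$,
  and let $K_N=\{\sum_i m_iu_i: m_i\in\{0,\dots,N-1\}\}$. We call $\phi$ neutral
  if $\sum_{y\in K_N}\phi(y)=0$. We call it admissible if
  \[
    \frac1{N^d}\sum_{y\in K_N}\phi(y)^2=1,\qquad\phi(0)>0,
  \]
  and if, in case $f$ is not summable, it is neutral. Its energy is
  \begin{equation}\label{energy}
    \EE_{X,f}[\phi]=\lim_{\eta\downarrow0}\frac1{2N^d}\sum_{y\in K_N}
    \sum_{x\in X\setminus\{0\}}\phi(y)\phi(x+y)f(x)e^{-\eta|x|^2}.
  \end{equation}
\end{definition}

A \emph{minimizer} is an admissible $\phi$ of least energy among admissible
distributions of all periods. Lemma~\ref{lem-energy} shows that the limit
\eqref{energy} exists. It also shows that for constant $f$ all admissible
distributions have the same energy. Outside that lemma we therefore assume that
$f$ is not constant, which means that $\mu_f((0,\infty))>0$.

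\subsection{Discrete Fourier transform}

Expanding $\phi$ in the characters of the finite group $X/NX$, we write
\[
  \phi(x)=\sum_{z\in\frac1NX^*/X^*}c_z\,e^{2\pi iz\cdot x}.
\]
The classes $z\in\R^d/X^*$ with $c_z\ne0$ are the \emph{frequencies} of $\phi$.
Since $\phi$ is real, orthogonality of the characters gives
\begin{equation}\label{parseval}
  \frac1{N^d}\sum_{y\in K_N}\phi(y)\phi(x+y)=\sum_z|c_z|^2e^{2\pi iz\cdot x}.
\end{equation}
In particular, $\sum_z|c_z|^2=1$ for admissible $\phi$. Neutrality means that
$c_0=0$.

\subsection{Theta functions and useful identities}

For a lattice $L$ and $\alpha>0$, let
$\theta_{L+z}(\alpha)=\sum_{p\in L}e^{-\pi\alpha|p+z|^2}$. This function of $z$
is positive, even and $L$-periodic. The Poisson summation formula for a Gaussian
states that, for $t>0$ and $z\in\R^d$,
\begin{equation}\label{poisson}
  h_z(t):=\sum_{x\in X\setminus\{0\}}e^{2\pi iz\cdot x}e^{-t|x|^2}
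  =\frac1V\Big(\frac\pi t\Big)^{d/2}\theta_{X^*+z}\Big(\frac\pi t\Big)-1.
\end{equation}

For $n\ge2$, let $\one=(1,\dots,1)\in\R^n$, let $H$ be the hyperplane
$z_1+\dots+z_n=0$, and let $P$ be the orthogonal projection onto $H$. The root
lattice $A_{n-1}$ and its dual in $H$ are
\[
  A_{n-1}=\Z^n\cap H,\qquad A_{n-1}^*=P\Z^n.
\]
Up to similarity, $A_1$ is $\Z$, $A_2$ is the triangular lattice and $A_3$ is
the face-centered cubic lattice. For fixed $\alpha>0$ and $z\in H$, put
\[
  g(s)=\sum_{m\in\Z}e^{-\pi\alpha(s+m)^2},\qquad
  \psi(s)=\sum_{l\in\Z}e^{-\pi\alpha n(s+l/n)^2},\qquad
  G_z(s)=\prod_{j=1}^ng(s+z_j).
\]

\begin{lemma}[Circular summation, cf.\ \cite{CL}]\label{lem-circular}
  For $z\in H$ and $s\in\R$,
  \[
    \theta_{A_{n-1}^*+z}(\alpha)\,\psi(s)=\sum_{k=0}^{n-1}G_z\Big(s+\frac kn\Big).
  \]
\end{lemma}

\begin{proof}
  We sum $e^{-\pi\alpha|v+z+s\one|^2}$ over $v\in\Gamma=\Z^n+\frac1n\Z\one$ in
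  two ways. First, $\Gamma$ is the disjoint union of the cosets
  $\Z^n+\frac kn\one$, $0\le k<n$. This gives the right-hand side. Second,
  $m-Pm\in\frac1n\Z\one$ for $m\in\Z^n$, so $\Gamma$ is the orthogonal sum of
  $P\Z^n$ and $\frac1n\Z\one$. For $v=p+\frac ln\one$ with $p\in P\Z^n$ we have
  $|v+z+s\one|^2=|p+z|^2+n(s+\frac ln)^2$. This gives the left-hand side.
\end{proof}

The last fact is classical \cite[\S21.12]{WW}. It is needed only for uniqueness.

\begin{lemma}[Zeros]\label{lem-zeros}
  The zero set of the entire function $g$ is $w+\Z+\frac i\alpha\Z$ for some
  $w\in\C$.
\end{lemma}

\begin{proof}
  We have $g(s+1)=g(s)$ and $g(s+i/\alpha)=e^{\pi/\alpha-2\pi is}g(s)$. Take a
  rectangle with sides $1$ and $i/\alpha$ whose boundary avoids the zeros. In
  the integral of $g'/g$ around it, the vertical sides cancel and the horizontal
  sides together contribute $2\pi i$. So the rectangle contains exactly one
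  zero.
\end{proof}

\section{Statement of main results}\label{sec-main}

Let $M_\alpha\subset\R^d/X^*$ be the set where $z\mapsto\theta_{X^*+z}(\alpha)$
attains its minimum, and put
\[
  M=\bigcap_{\alpha>0}M_\alpha,\qquad
  M_f=\{z: z\in M_{\pi/t}\text{ for $\mu_f$-almost every }t>0\}.
\]
Then $M\subset M_f$. The two sets agree if $M_\alpha$ does not depend on
$\alpha$, as in all the examples below.

\begin{theorem}[The theta function criterion]\label{thm-general}
  Let $X$ be a Bravais lattice, let $f\in\FF$, and suppose that $z_0\in M$.
  \begin{enumerate}
  \item We have $z_0\in\frac1NX^*$ for some $N\in\N$, and
    \[
      \phi^*(x)=c\cos(2\pi x\cdot z_0)
    \]
    is a minimizer of $\EE_{X,f}$. Here $c=1$ if $2z_0\in X^*$, and $c=\sqrt2$
    otherwise.
  \item An admissible distribution is a minimizer if and only if all its
    frequencies lie in $M_f$.
  \item Suppose that $M_f=\{z_0,-z_0\}$. If $2z_0\in X^*$, then $\phi^*$ is the
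    only minimizer. Otherwise the minimizers are the functions
    $\sqrt2\cos(2\pi x\cdot z_0+\delta)$ with $|\delta|<\frac\pi2$.
  \item If $M$ has more than one point, there are infinitely many minimizers, no
    two of which are related by a symmetry of $X$.
  \end{enumerate}
\end{theorem}

\begin{corollary}[Neutrality of minimizers]\label{cor-neutral}
  In Theorem~\ref{thm-general}, every minimizer is neutral, even if $f$ is
  summable.
\end{corollary}

\begin{remark}[Comparison with {\cite[Theorem 2.1]{BK}}]\label{rem-compare}
  Part (i) is the optimality assertion of that theorem, where
  $z_0\in\frac1NX^*$ is an additional hypothesis. Part (iv) contains its
  assertion on nonuniqueness. It also asserts uniqueness up to symmetry when the
  theta function has at most two minimum points. Its proof counts the
  frequencies of least energy, that is, the points of $M_f$, and we do the same.
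  For one point, uniqueness is given by (iii). For two points the assertion is
  false, as the example after Theorem~\ref{thm-tri} shows, and (ii) and (iii)
  give the correct statement.
\end{remark}

To apply the criterion we must find $M_\alpha$. We call $z\in H$ \emph{equally
spaced} if its coordinates are congruent modulo $1$, in some order, to the
numbers $z_1+\frac kn$, $0\le k<n$. Modulo $A_{n-1}^*$, these are the $(n-1)!$
points obtained by permuting the coordinates of
\[
  \rho=\tfrac1nP(1,2,\dots,n).
\]
They are the deep holes of $A_{n-1}^*$ \cite[Chapter~4, \S6.6]{CS}.

\begin{theorem}[Minima of the theta function]\label{thm-theta}
  For every $n\ge2$ and $\alpha>0$, the function
  $z\mapsto\theta_{A_{n-1}^*+z}(\alpha)$ on $H$ attains its minimum exactly at
  the equally spaced points.
\end{theorem}

The case $n=2$ gives Born's conjecture, in the form of \cite[Theorem~2.4]{BK}.

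\begin{theorem}[Orthorhombic lattices]\label{thm-born}
  Let $d\ge1$, let $X=\bigoplus_{i=1}^d\Z a_ie_i$ with $a_i>0$, and let
  $f\in\FF$. The only minimizer of $\EE_{X,f}$ is
  \[
    \phi^*\Big(\sum_{i=1}^dm_ia_ie_i\Big)=(-1)^{m_1+\dots+m_d}.
  \]
\end{theorem}

The case $n=3$ gives the triangular lattice.

\begin{theorem}[The triangular lattice]\label{thm-tri}
  Let $X=\Z u_1\oplus\Z u_2$, where $u_1$ and $u_2$ have equal length and form
  the angle $\frac\pi3$, and let $f\in\FF$. The minimizers of $\EE_{X,f}$ are
  \[
    \phi_\delta(mu_1+lu_2)=\sqrt2\cos\Big(\frac{2\pi}3(m-l)+\delta\Big),
    \qquad|\delta|<\frac\pi2.
  \]
\end{theorem}

The function $\phi_0$ is the honeycomb distribution of \cite[Theorem~2.6]{BK},
with charges $\sqrt2$, $-1/\sqrt2$, $-1/\sqrt2$ on three sublattices. (The
formula there has $m+l$, which describes this pattern in a basis with angle
$\frac{2\pi}3$.) Contrary to what is stated there, it is not unique up to
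symmetry: $\phi_{\pi/6}$ has the same energy, and its charges are $\sqrt{3/2}$,
$-\sqrt{3/2}$, $0$.

\medskip

The cases $n\ge4$ go beyond \cite{BK} and need no further work.

\begin{theorem}[The root lattices $A_{n-1}$]\label{thm-root}
  Let $X=A_{n-1}$ with $n\ge2$, and let $f\in\FF$. The minimizers of $\EE_{X,f}$
  are the admissible linear combinations of the functions
  \[
    x\mapsto\cos\Big(\frac{2\pi}n\sum_{j=1}^n\sigma(j)x_j+\delta\Big),
  \]
  where $\sigma$ is a permutation of $\{1,\dots,n\}$ and $\delta\in\R$.
\end{theorem}

For $n=4$, the minimizer $\sqrt2\cos(\frac\pi2\sum_jjx_j+\frac\pi4)$ takes only
the values $\pm1$. It therefore answers Born's question for equal and opposite
charges on the face-centered cubic lattice. The same wave vector was found in
\cite{MWZ} for a related electrostatic model of alloys.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-general} and Corollary \ref{cor-neutral}}

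No splitting of the potential is needed, because $h_z(t)$ stays bounded as
$t\to0$ for every nonzero frequency. We set $h_z(0)=-1$.

\begin{lemma}[Energy as an average over frequencies]\label{lem-energy}
  For $f\in\FF$ and admissible $\phi$, the limit \eqref{energy} exists, and
  \[
    \EE_{X,f}[\phi]=\frac12\sum_{z:\,c_z\neq0}|c_z|^2\,W(z),\qquad
    W(z)=\int_{[0,\infty)}h_z\,d\mu_f,
  \]
  where the integrals converge absolutely.
\end{lemma}

\begin{proof}
  Since $f$ is bounded on $X\setminus\{0\}$, we may use Fubini's theorem for
  $\eta>0$. By \eqref{parseval}, the expression under the limit in
  \eqref{energy} equals
  \[
    \frac12\sum_z|c_z|^2\int_{[0,\infty)}h_z(t+\eta)\,d\mu_f(t).
  \]
  Let $x_0$ be a shortest nonzero vector of $X$, and let $z\notin X^*$. The
  first series in \eqref{poisson} gives $h_z(t)=O(e^{-t|x_0|^2})$ as
  $t\to\infty$. The theta series there decays exponentially in $1/t$, so
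  $h_z(t)\to-1$ as $t\to0$. Hence $h_z$ is continuous on $[0,\infty)$, and
  \begin{equation}\label{bound}
    |h_z(t+\eta)|\le C_z\,e^{-t|x_0|^2}\qquad\text{for all }t,\eta\ge0.
  \end{equation}
  The right-hand side has integral $C_zf(x_0)<\infty$, so dominated convergence
  applies. The frequency $z=0$ occurs only if $f$ is summable. In that case
  $\mu_f(\{0\})=0$, and $h_0(t+\eta)$ is dominated by $h_0(t)$, whose integral
  is $\sum_{x\neq0}f(x)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general} and Corollary \ref{cor-neutral}]
  If $z\notin X^*$, then $\cos(2\pi z\cdot x)<1$ for some $x\in X$, so
  $h_z(t)<h_0(t)$ for all $t>0$. By \eqref{poisson}, no $M_\alpha$ contains $0$.
  Hence $0\notin M_f$, and in particular $z_0\neq0$. Lemma~\ref{lem-energy},
  \eqref{poisson} and $\sum_z|c_z|^2=1$ now give
  \[
    \EE_{X,f}[\phi]-\frac{W(z_0)}2
    =\frac1{2V}\sum_z|c_z|^2\int_{(0,\infty)}\Big(\frac\pi t\Big)^{d/2}
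    \Big[\theta_{X^*+z}\Big(\frac\pi t\Big)-\theta_{X^*+z_0}\Big(\frac\pi t\Big)\Big]
    d\mu_f(t)
  \]
  for every admissible $\phi$. Each bracket is nonnegative. So
  $\EE_{X,f}[\phi]\ge\frac12W(z_0)$, with equality if and only if all
  frequencies of $\phi$ lie in $M_f$.

  Next we show, as in \cite[Theorem~1.1]{BMVZ}, that every $z\in M$ lies in some
  $\frac1NX^*$. The gradient of the theta function vanishes at $z$, so
  $\sum_{v\in X^*+z}v\,e^{-\pi\alpha|v|^2}=0$ for all $\alpha>0$. Let
  $v_1,\dots,v_N$ be the shortest vectors of $X^*+z$. Multiplying by
  $e^{\pi\alpha|v_1|^2}$ and letting $\alpha\to\infty$, we get
  $v_1+\dots+v_N=0$. Hence $Nz\in X^*$.

  Thus $\phi^*$ is periodic. Its frequencies $\pm z_0$ lie in $M$ and are
  nonzero, and the stated value of $c$ gives $\sum_z|c_z|^2=1$. So $\phi^*$ is
  admissible and attains the lower bound. This proves (i) and (ii). The
  corollary follows from (ii), because $0\notin M_f$.

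  The real functions with frequencies in $\{z_0,-z_0\}$ are the multiples of
  $\cos(2\pi x\cdot z_0+\delta)$, $\delta\in\R$. If $2z_0\in X^*$, they are all
  multiples of $\phi^*$. Imposing admissibility gives (iii).

  Finally, let $z_1\in M$ with $z_1\neq z_0$. The real functions with
  frequencies in $\{\pm z_0,\pm z_1\}$ form a space of dimension at least two.
  The admissible ones form an open hemisphere in it, and all of them are
  minimizers. This set is uncountable, while $X$ has only countably many
  symmetries. This proves (iv).
\end{proof}

\begin{remark}[Riesz potentials]
  For $f(x)=|x|^{-s}$ we have $d\mu_f=t^{s/2-1}dt/\Gamma(s/2)$. For
  $z\notin X^*$, the bound \eqref{bound} shows that $W(z)$ is holomorphic in
  $\operatorname{Re}s>0$, and it equals $\sum_{x\ne0}e^{2\pi iz\cdot x}|x|^{-s}$
  when $\operatorname{Re}s>d$. So Lemma~\ref{lem-energy} also expresses the
  energy through the continued Epstein zeta function, as in
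  \cite[Theorem~2.7]{BK}.
\end{remark}

\subsection{Proof of Theorem \ref{thm-theta}}

The functions $g$ and $\psi$ are continuous, positive and $1$-periodic on $\R$.
By Lemma~\ref{lem-circular} and the inequality of arithmetic and geometric
means,
\[
  \log\theta_{A_{n-1}^*+z}(\alpha)+\log\psi(s)
  \ \ge\ \log n+\frac1n\sum_{k=0}^{n-1}\sum_{j=1}^n\log g\Big(s+\frac kn+z_j\Big).
\]
We integrate over $s\in[0,1]$. All $n^2$ terms of the double sum have the same
integral, so
\begin{equation}\label{key}
  \log\theta_{A_{n-1}^*+z}(\alpha)\ \ge\ \log n+n\int_0^1\log g-\int_0^1\log\psi.
\end{equation}
The right-hand side does not depend on $z$. By continuity, equality holds if and
only if the $n$ numbers $G_z(s+\frac kn)$ coincide for every $s$, that is, if
and only if $G_z$ has period $\frac1n$.

If $z$ is equally spaced, the shift $s\mapsto s+\frac1n$ permutes the factors of
$G_z$. So equality holds in \eqref{key}, and $z$ is a minimum point.

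Conversely, let $z$ be a minimum point. Then equality holds in \eqref{key}, so
the entire function $G_z$ has period $\frac1n$. By Lemma~\ref{lem-zeros}, for
real $s$ we have $G_z(w-s)=0$ exactly when $s\equiv z_j\pmod1$ for some $j$. This
holds for $s=z_1$, and hence for $s=z_1+\frac kn$, $0\le k<n$. Since $z$ has only
$n$ coordinates, it is equally spaced. \qed

\subsection{Proof of Theorems \ref{thm-born}, \ref{thm-tri} and \ref{thm-root}}

\begin{proof}[Proof of Theorem \ref{thm-born}]
  Since $A_1^*=\Z(\frac12,-\frac12)$, we have
  $\theta_{\Z+\beta}(\alpha)=\theta_{A_1^*+(\beta/2,-\beta/2)}(2\alpha)$. By
  Theorem~\ref{thm-theta}, this is minimal exactly for $\beta\in\frac12+\Z$. Now
  $X^*=\bigoplus_i\Z a_i^{-1}e_i$, so
  \[
    \theta_{X^*+z}(\alpha)=\prod_{i=1}^d\theta_{\Z+a_iz_i}(\alpha/a_i^2).
  \]
  Hence $M_\alpha=\{z_0\}$ for all $\alpha$, where
  $z_0=(\frac1{2a_1},\dots,\frac1{2a_d})$. As $2z_0\in X^*$,
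  Theorem~\ref{thm-general}(iii) shows that the only minimizer is
  $\cos(2\pi x\cdot z_0)=(-1)^{m_1+\dots+m_d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tri}]
  The class $\FF$ is invariant under dilations, so we may take $X=A_2$ with
  $u_1=e_2-e_1$ and $u_2=e_3-e_1$. By Theorem~\ref{thm-theta},
  $M_\alpha=\{\rho,-\rho\}$ for all $\alpha$, where $\rho=(-\frac13,0,\frac13)$.
  We have $(mu_1+lu_2)\cdot\rho\equiv\frac13(m-l)\pmod1$, and in particular
  $2\rho\notin X^*$. The claim follows from Theorem~\ref{thm-general}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-root}]
  By Theorem~\ref{thm-theta}, every $M_\alpha$ consists of the classes of the
  points $z=\frac1nP(\sigma(1),\dots,\sigma(n))$. For $x\in H$ we have
  $x\cdot z=\frac1n\sum_j\sigma(j)x_j$. The claim follows from
  Theorem~\ref{thm-general}(ii).
\end{proof}

\end{document}
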